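\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sg}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The $n$ linear embedding theorem in the quasi-Banach range}
\author{Claude}
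\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sg_1,\ldots,\sg_n$ and $\om$ be locally finite Borel measures on $\R^d$
and let $K$ be a nonnegative function of the dyadic cubes. We characterize the
inequality
$$
\Big\|\Big(\sum_{Q}\Big(K(Q)\prod_{i=1}^n\Big|\int_Qf_i\,d\sg_i\Big|\Big)^s1_Q
\Big)^{1/s}\Big\|_{L^q(d\om)}\le C\prod_{i=1}^n\|f_i\|_{L^{p_i}(d\sg_i)}
$$
for all $1<p_i<\infty$, $0<q<\infty$ and $q\le s\le\infty$, by means of explicit
Wolff potentials of Orlicz type. The case $q=s=1$ is Tanaka's $n$ linear
embedding theorem. For $n=s=1$ and $q<1<p_1$ we obtain an integral condition of
the kind asked for by H\"anninen and Verbitsky. We also answer in the negative
their question on generalized Wolff potentials.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper extends the $n$ linear embedding theorem to operators with values in
$L^q$, $q<1$, and to maximal operators. We begin with the notation. The dyadic
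cubes of $\R^d$ form the family $\cD$, and $\cD(Q):=\{R\in\cD:\,R\subset Q\}$.
Throughout, $\sg_1,\ldots,\sg_n$ and $\om$ are locally finite positive Borel
measures on $\R^d$, $K:\cD\to[0,\infty)$ is arbitrary, and
$$
n\ge1,\qquad 1<p_i<\infty,\qquad 0<q<\infty,\qquad q\le s\le\infty .
$$
We put $\lm_Q:=K(Q)\prod_{i=1}^n\sg_i(Q)$ and
$$
T_s\vec f(x):=\Big(\sum_{Q\ni x}\Big(K(Q)\prod_{i=1}^n
\Big|\int_Qf_i\,d\sg_i\Big|\Big)^s\Big)^{1/s},
$$
with a supremum in place of the sum when $s=\infty$. Our subject is the
inequality
\begin{equation}\label{1.1}
\|T_s\vec f\|_{L^q(d\om)}\le c_1\prod_{i=1}^n\|f_i\|_{L^{p_i}(d\sg_i)}.
\end{equation}
If $q=s=1$, $\om$ is Lebesgue measure and $K(Q)$ is replaced by $K(Q)/|Q|$, then
\eqref{1.1} is the $n$ linear embedding
\begin{equation}\label{1.2}
\sum_{Q\in\cD}K(Q)\prod_{i=1}^n\Big|\int_Qf_i\,d\sg_i\Big|
\le c_1\prod_{i=1}^n\|f_i\|_{L^{p_i}(d\sg_i)}.
\end{equation}
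The inequality for $T_1$ with $q>1$ is, by duality, an instance of \eqref{1.2}
with $n+1$ functions. Hence the restriction $q\le s$ loses nothing for the sum
$T_1$ or for the maximal operator $T_\infty$.

For a permutation $\phi\in S_n$, let $k(\phi)$ be the largest
$j\in\{0,\ldots,n\}$ such that $\sum_{i\le j}1/p_{\phi(i)}<1/q$, and define
$$
\frac1{r^\phi_j}:=\frac1q-\sum_{i=1}^j\frac1{p_{\phi(i)}},
\qquad 0\le j\le k(\phi).
$$
If $\sum_i1/p_i<1/q$, then $k(\phi)=n$ and $r:=r^\phi_n$ does not depend on
$\phi$.

The embedding \eqref{1.2} was characterized for $n=2$ in
\cite{NTV,LSU,COV,Ta1} and for $n=3$ in \cite{Ta2,HHL}. The general case is due
to Tanaka.

\begin{proposition}[{\cite[Theorems 1.3 and 1.4]{Ta3}}]\label{prp1.1}
Let $q=1$ and $n\ge2$.
\begin{itemize}
\item[(i)] If $\sum_i1/p_i\ge1$, then \eqref{1.2} holds if and only if, uniformly
in $j$ and $Q$, it holds with $f_j=1_Q$, with the other $f_i$ arbitrary, and
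with the sum restricted to $\cD(Q)$.
\item[(ii)] If $\sum_i1/p_i<1$, put $K^\phi_0:=K$ and
$$
K^\phi_j(Q):=K^\phi_{j-1}(Q)\sg_{\phi(j)}(Q)
\Big(\frac1{\sg_{\phi(j)}(Q)}\sum_{R\subset Q}K^\phi_{j-1}(R)
\prod_{i=j}^n\sg_{\phi(i)}(R)\Big)^{r^\phi_j/r^\phi_{j-1}-1}.
$$
Then \eqref{1.2} holds if and only if
$\big(\sum_QK^\phi_{n-1}(Q)1_Q\big)^{1/r^\phi_{n-1}}\in L^r(d\sg_{\phi(n)})$ for
every $\phi\in S_n$.
\end{itemize}
\end{proposition}

Later work on \eqref{1.2} deals with dyadic rectangles \cite{TY} and with simple
sufficient conditions \cite{HKST}.

Much less is known when $q<s$ and $\sum_i1/p_i<1/q$, even for $n=1$. For $n=1$
we write $\sg=\sg_1$ and $p=p_1$. For $T_1$ with $q<1<p$, Cascante, Ortega and
Verbitsky \cite{COV} gave a characterization under an oscillation hypothesis on
the coefficients. The general characterizations quantify over auxiliary objects,
such as factorizations of $\{\lm_Q\}$ \cite{HV1}, or subfamilies of cubes and
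systems of disjoint sets \cite{Ve,HHL,CO}. The closest explicit results are
those of H\"anninen and Verbitsky. Put $p':=p/(p-1)$,
$\rho_Q:=\sum_{R\subset Q}\lm_R1_R$ and, for $\gamma>0$,
$$
\Lambda_{\gamma,Q}:=\Big(\frac1{\om(Q)}\int_Q\rho_Q^\gamma\,d\om\Big)^{1/\gamma},
\qquad
V_\gamma:=\sum_{Q:\,\lm_Q\om(Q)>0}\lm_Q
\Big(\frac{\om(Q)}{\sg(Q)}\Lambda_{\gamma,Q}\Big)^{p'-1}1_Q .
$$

\begin{proposition}[{\cite[Theorem 1.3]{HV1}}]\label{prp1.2}
Let $n=s=1$ and $0<q<1<p$. The condition $\int V_\gamma^{r/p'}d\om<\infty$ is
sufficient for \eqref{1.1} if $\gamma\ge1$ and is necessary if $\gamma<q$. In
general it is not sufficient if $\gamma<q$ and not necessary if $\gamma\ge q$.
\end{proposition}

They ask whether \eqref{1.1} can be characterized in this range by explicit
integral conditions \cite[Problem 1.4]{HV1}, and whether the above condition is
sufficient for some $\gamma\in[q,1)$ \cite[Problem 1.5]{HV1}. For $T_\infty$
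with $n=1$ and $q<p$, they found a sufficient and a necessary condition which are
separated by an arbitrarily small integrability gap
\cite[Proposition 2.1]{HV2}.

To state our results we let the recursion of Proposition \ref{prp1.1} act on
functions rather than on numbers. A \emph{$q$-gauge} is a family
$\Psi=\{\Psi_Q\}_{Q\in\cD}$ of functions $\Psi_Q:[0,\infty)\to[0,\infty]$ such
that $\Psi_Q(0)=0$ and $t^{-q}\Psi_Q(t)$ is nondecreasing for $t>0$. A
\emph{sequence} is a family $a=\{a_Q\}_{Q\in\cD}\subset[0,\infty)$, and $1_{\cA}$
is the indicator sequence of $\cA\subset\cD$. Define the Luxemburg functional
$$
N_\Psi[a](x):=\inf\Big\{\ell>0:\,\sum_{Q\ni x}\Psi_Q(a_Q/\ell)\le1\Big\},
\qquad \inf\emptyset:=\infty,
$$
the potentials $W_\Psi:=N_\Psi[1_{\cD}]$ and $W_{\Psi,Q}:=N_\Psi[1_{\cD(Q)}]$,
and the local energy
$$
E_{\Psi,Q}(t):=\int_Q\min\Big\{\sum_{R\subset Q}\Psi_R(t)1_R,\
(tW_{\Psi,Q})^q\Big\}\,d\om,\qquad t>0 .
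$$
Given a locally finite measure $\sg$ and $q<p<\infty$, the
\emph{$(\sg,p)$-transform} of the $q$-gauge $\Psi$ is
\begin{equation}\label{1.3}
\Psi^*_Q(z):=\sup\big\{\Psi_Q(t):\,t>0,\ t^p\sg(Q)<z^pE_{\Psi,Q}(t)\big\},
\qquad z>0,
\end{equation}
where $\sup\emptyset:=0$ and $\Psi^*_Q(0):=0$. It is a $q^*$-gauge for
$1/q^*:=1/q-1/p$; see Lemma \ref{lem2.1}.

We start from the $q$-gauge
$$
\Psi^{\phi,0}_Q(t):=(\lm_Qt)^s,
$$
where $u^\infty$ means $0$ for $u\le1$ and $\infty$ for $u>1$. For
$j=1,\ldots,k(\phi)$, let $\Psi^{\phi,j}$ be the
$(\sg_{\phi(j)},p_{\phi(j)})$-transform of the $r^\phi_{j-1}$-gauge
$\Psi^{\phi,j-1}$. The following two theorems are our main results.

\begin{theorem}\label{thm1.3}
Suppose that $\sum_i1/p_i\ge1/q$. Then {\rm(a)} and {\rm(b)} are equivalent.
\begin{itemize}
\item[(a)] Inequality \eqref{1.1} holds with some $c_1<\infty$.
\item[(b)] There is $c_2<\infty$ such that, for every $\phi\in S_n$ and every
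$Q\in\cD$, with $k=k(\phi)$,
$$
\|W_{\Psi^{\phi,k},Q}\|_{L^{r^\phi_k}(d\om)}
\le c_2\prod_{i=k+1}^n\sg_{\phi(i)}(Q)^{1/p_{\phi(i)}}.
$$
\end{itemize}
The best constants are comparable, with bounds depending only on
$n,q,p_1,\ldots,p_n$.
\end{theorem}

\begin{theorem}\label{thm1.4}
Suppose that $\sum_i1/p_i<1/q$. Then {\rm(a)} and {\rm(b)} are equivalent.
\begin{itemize}
\item[(a)] Inequality \eqref{1.1} holds with some $c_1<\infty$.
\item[(b)] There is $c_2<\infty$ such that, for every $\phi\in S_n$,
$$
\|W_{\Psi^{\phi,n}}\|_{L^r(d\om)}\le c_2 .
$$
\end{itemize}
The best constants are comparable, with bounds depending only on
$n,q,p_1,\ldots,p_n$.
\end{theorem}

The conditions (b) involve no arbitrary functions, subfamilies, sets or
factorizations. For $q=s=1$ the transform reduces to the step from
$K^\phi_{j-1}$ to $K^\phi_j$ (Remark \ref{rem4.1}). Thus Theorem \ref{thm1.4}
contains Proposition \ref{prp1.1}\,(ii), and Theorem \ref{thm1.3} removes the
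$n-1$ arbitrary functions from Proposition \ref{prp1.1}\,(i).

We write out two special cases. The first answers \cite[Problem 1.4]{HV1} for
$p>1$. That problem also includes the endpoint $p=1$, which we do not treat.

\begin{corollary}\label{cor1.5}
Let $n=s=1$, $0<q\le1<p$ and $1/r=1/q-1/p$. For $\lm_Q\om(Q)>0$ and $z>0$, let
$\tau_Q(z)$ be the unique solution $t>0$ of
$$
t^p\sg(Q)=z^p\int_Q\min\{t\rho_Q,\,(t\rho_Q)^q\}\,d\om,
$$
with $\tau_Q(z):=\infty$ if $\rho_Q\notin L^q(d\om)$. Put
$$
\cW(x):=\inf\Big\{\ell>0:\,\sum_{Q\ni x,\ \lm_Q\om(Q)>0}
\lm_Q\tau_Q(1/\ell)\le1\Big\}.
$$
Then the norm of $T_1:L^p(d\sg)\to L^q(d\om)$ is comparable to
$\|\cW\|_{L^r(d\om)}$.
\end{corollary}

For maximal operators only powers occur.

\begin{corollary}\label{cor1.6}
Let $s=\infty$ and $\sum_i1/p_i<1/q$. Put $\mu^{\phi,0}_Q:=\lm_Q^q$ and
$$
\mu^{\phi,j}_Q:=\mu^{\phi,j-1}_Q\Big(\frac1{\sg_{\phi(j)}(Q)}
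\int_Q\sup_{R\subset Q}\mu^{\phi,j-1}_R1_R\,d\om\Big)^{r^\phi_j/r^\phi_{j-1}-1},
$$
with $\mu^{\phi,j}_Q:=0$ if $\mu^{\phi,j-1}_Q=0$. Then the best constant in
\eqref{1.1} is comparable to
$$
\max_{\phi\in S_n}\Big(\int\sup_Q\mu^{\phi,n}_Q1_Q\,d\om\Big)^{1/r}.
$$
\end{corollary}

For $n=1$ this is exactly the sufficient condition of
\cite[Proposition 2.1]{HV2}. That condition is therefore also necessary, and the
gap is closed. For sums, in contrast, the potentials $V_\gamma$ cannot replace
$\cW$: the answer to \cite[Problem 1.5]{HV1} is negative.

\begin{theorem}\label{thm1.7}
Let $d=n=s=1$, $0<q<1<p$, and let $\om$ be Lebesgue measure. There are $\sg$ and
$K$ such that $\int V_\gamma^{r/p'}d\om<\infty$ for every $0<\gamma<1$, while
\eqref{1.1} fails.
\end{theorem}

The removal of one function at a time follows \cite{Ta3}; see also \cite{HHL}.
The sorting of cubes by their stopping parents is the parallel corona
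decomposition of \cite{Hy}. Testing on sequences instead of functions is
standard \cite{CO,HV2}, and $N_\Psi$ is the usual functional of Musielak--Orlicz
spaces \cite{Mu}. The selection in Lemma \ref{lem2.2} is in the spirit of the
exhaustion argument behind Nikishin's theorem \cite{Ni}. What is new is the
transform \eqref{1.3}, together with Lemmas \ref{lem2.2} and \ref{lem3.1}, which
show that it removes one function with only a constant loss. The only outside
result needed for Theorems \ref{thm1.3} and \ref{thm1.4} is the boundedness of
the dyadic maximal operator of a measure $\sg$ on $L^p(d\sg)$, $p>1$.

Constants $C$ and $c$ depend only on $n$ and the exponents, unless a subscript
says otherwise, and may vary from line to line.

\section{Proof of the necessity}\label{sec2}

In this section we show that (a) implies (b) in both theorems. Clearly
$N_\Psi[a]$ is Borel measurable in $x$, nondecreasing in $a$, and homogeneous of
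degree one in $a$. We record four further properties.

\begin{lemma}\label{lem2.1}
Let $\Psi$ be a $q$-gauge and let $a$ be a sequence.
\begin{itemize}
\item[(i)] If $\ell>N_\Psi[a](x)$, then
$\sum_{Q\ni x}\Psi_Q(a_Q/\ell)\le(N_\Psi[a](x)/\ell)^q$.
\item[(ii)] If $a$ vanishes outside the disjoint union of $\cA_1,\ldots,\cA_m$,
then $N_\Psi[a]^q\le\sum_jN_\Psi[a1_{\cA_j}]^q$.
\item[(iii)] If $q$-gauges $\Psi^m$ satisfy $\Psi^m_Q\uparrow\Psi_Q$ pointwise for
all $Q\ni x$, then $N_{\Psi^m}[a](x)\uparrow N_\Psi[a](x)$.
\item[(iv)] The $(\sg,p)$-transform $\Psi^*$ is a $q^*$-gauge.
\end{itemize}
\end{lemma}

\begin{proof}
For $N_\Psi[a](x)<\ell'<\ell$ we have
$\Psi_Q(a_Q/\ell)\le(\ell'/\ell)^q\Psi_Q(a_Q/\ell')$. Summing over $Q\ni x$ and
letting $\ell'$ decrease gives (i). For (ii), apply (i) to each $a1_{\cA_j}$ with
any $\ell$ such that $\ell^q>\sum_jN_\Psi[a1_{\cA_j}](x)^q$, and add. For (iii),
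let $\ell>\sup_mN_{\Psi^m}[a](x)$. Then $\sum_{Q\ni x}\Psi^m_Q(a_Q/\ell)\le1$ for
all $m$, and this passes to the limit.

For (iv), let $\theta\ge1$, suppose that $t^p\sg(Q)<z^pE_{\Psi,Q}(t)$, and put
$t':=\theta^{q^*/q}t$. Then $\Psi_Q(t')\ge\theta^{q^*}\Psi_Q(t)$ and
$E_{\Psi,Q}(t')\ge\theta^{q^*}E_{\Psi,Q}(t)$. Since $pq^*/q=p+q^*$, we get
$(t')^p\sg(Q)<(\theta z)^pE_{\Psi,Q}(t')$. Hence
$\Psi^*_Q(\theta z)\ge\theta^{q^*}\Psi^*_Q(z)$.
\end{proof}

Statements about a single transform reduce to the case $q=1$. Indeed,
$\widetilde\Psi_Q(t):=\Psi_Q(t^{1/q})$ is a $1$-gauge. If $\widetilde\Psi^*$ is
its $(\sg,p/q)$-transform, then $\widetilde\Psi^*_Q(z^q)=\Psi^*_Q(z)$, and so
\begin{equation}\label{2.1}
N_{\widetilde\Psi}[a^q]=N_\Psi[a]^q,\qquad
N_{\widetilde\Psi^*}[a^q]=N_{\Psi^*}[a]^q,\qquad (p/q)'=q^*/q .
\end{equation}

When $q=1$, so that $q^*=p'$, we define for $u,\ell>0$
$$
g_Q(u,\ell):=\min\Big\{\ell\sum_{R\subset Q}\Psi_R(u/\ell)1_R,\ uW_{\Psi,Q}\Big\},
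\qquad
G_Q(u,\ell):=\int g_Q(u,\ell)\,d\om .
$$
The function $g_Q(u,\ell)$ vanishes outside $Q$. Each $\ell\,\Psi_R(u/\ell)$ is
nonincreasing in $\ell$, and hence so are $g_Q$ and $G_Q$. Informally,
$G_Q(u,\ell)$ is the gain from giving a sequence the value $u$ on $\cD(Q)$ when
the larger cubes have already produced the level $\ell$. We have
$G_Q(u,\ell)=\ell E_{\Psi,Q}(u/\ell)$, so the substitution $t=\alpha\beta/\ell$
in \eqref{1.3} gives
\begin{equation}\label{2.2}
\Psi^*_Q(\beta\ell^{-1/p'})=\sup\big\{\Psi_Q(\alpha\beta/\ell):\,\alpha>0,\
\alpha^p\sg(Q)<G_Q(\alpha\beta,\ell)\big\},\qquad\beta,\ell>0 .
\end{equation}
For $\eps>0$ we put $\Gamma_\eps:=\{\eps,2\eps,4\eps,\ldots\}$.

A sequence $a$ is \emph{monotone} if $a_R\ge a_Q$ whenever $R\subset Q$. Let
$\cM$ consist of the bounded monotone sequences for which the union of the cubes
with $a_Q>0$ is bounded. Write
$\|a\|_{p,\sg}:=\|\sup_Qa_Q1_Q\|_{L^p(d\sg)}$. The next lemma is the main step.

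\begin{lemma}\label{lem2.2}
Let $\Psi$ be a $q$-gauge with $(\sg,p)$-transform $\Psi^*$. Suppose that
$A<\infty$ and
\begin{equation}\label{2.3}
\|N_\Psi[a]\|_{L^q(d\om)}\le A\|a\|_{p,\sg}\quad\text{for all }a\in\cM .
\end{equation}
Then $\|W_{\Psi^*}\|_{L^{q^*}(d\om)}\le CA$, where $C$ depends only on $p$ and
$q$.
\end{lemma}

\begin{proof}
By \eqref{2.1} we may take $q=1$.

\emph{Step 1: finitely many cubes.}
Let $\cQ_m$ consist of the dyadic cubes $Q\subset\Omega_m:=[-2^m,2^m)^d$ with side
length at least $2^{-m}$ and $\om(Q)>0$. Let $\Psi^m_Q:=\Psi_Q$ for $Q\in\cQ_m$
and $\Psi^m_Q:=0$ otherwise. Then $\Psi^m$ satisfies \eqref{2.3}. Since
$\om$-almost every point lies in no $\om$-null cube, Lemma \ref{lem2.1}\,(iii) and
monotone convergence give $E_{\Psi^m,Q}\uparrow E_{\Psi,Q}$. The inequality in
\eqref{1.3} is strict, so $(\Psi^m)^*_Q\uparrow\Psi^*_Q$; both vanish if
$\om(Q)=0$. Thus $W_{(\Psi^m)^*}\uparrow W_{\Psi^*}$. We may therefore assume that
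$\Psi_Q=0$ outside $\cQ:=\cQ_m$, and then also $\Psi_Q^*=0$ outside $\cQ$.

Taking $a=1_{\cD(Q)}$ in \eqref{2.3} gives
$\int W_{\Psi,Q}\,d\om\le A\sg(Q)^{1/p}$. This has two consequences for
$Q\in\cQ$. First, $G_Q(\alpha,\ell)\le\alpha A\sg(Q)^{1/p}$, so the set
$$
H_Q(\ell):=\{\alpha>0:\,\alpha^p\sg(Q)<G_Q(\alpha,\ell)\}
$$
is bounded, and it is empty if $\sg(Q)=0$. Second, $W_{\Psi,Q}$ is finite at some
point of $Q$, so $\Psi_Q(t)\to0$ as $t\to0$.

\emph{Step 2: a test sequence.}
Fix $\eps>0$. We choose $a_Q\ge0$ and $L_Q\in\Gamma_\eps$ for $Q\in\cQ$, and a
family $\cF\subset\cQ$, starting from the largest cubes. Let $\widehat Q$ be the
dyadic parent of $Q$. It belongs to $\cQ$ unless $Q$ is maximal in $\cQ$, and in
that case we use the values $a_{\widehat Q}:=0$ and $L_{\widehat Q}:=\eps$. Let
$h_Q:=\sup H_Q(L_{\widehat Q})<\infty$.
\begin{itemize}
\item If $h_Q\le2a_{\widehat Q}$, put $a_Q:=a_{\widehat Q}$.
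\item Otherwise, place $Q$ in $\cF$ and choose $a_Q\in H_Q(L_{\widehat Q})$ with
$a_Q>\max\{2a_{\widehat Q},h_Q/2\}$.
\end{itemize}
Then let $L_Q$ be the least $\ell\in\Gamma_\eps$ such that
$\sum_{P\in\cQ,\,P\supset Q}\Psi_P(a_P/\ell)\le1$. It exists by Step 1, and
$L_Q\ge L_{\widehat Q}$.

On $\cQ$ we have $a_Q=\max\{a_F:\,F\in\cF,\ F\supset Q\}$, an empty maximum being
$0$. The same formula extends $a$ to a member of $\cM$. By construction,
\begin{equation}\label{2.4}
H_Q(L_{\widehat Q})\subset(0,2a_Q]\quad\text{and}\quad
\sum_{F\in\cF,\,F\supset Q}a_F\le2a_Q,\qquad Q\in\cQ,
\end{equation}
and
\begin{equation}\label{2.5}
\|a\|_{p,\sg}^p\le\sum_{F\in\cF}a_F^p\sg(F)
\le\sum_{F\in\cF}G_F(a_F,L_{\widehat F}).
\end{equation}

Put $L(x):=\max\{L_Q:\,x\in Q\in\cQ\}$. The minimality of $L_Q$ gives
\begin{equation}\label{2.6}
L\le\eps1_{\Omega_m}+2N_\Psi[a].
\end{equation}
Let $x\in Q\in\cQ$ and $\ell:=2L(x)$. Then
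$H_Q(\ell)\subset H_Q(L_{\widehat Q})$, so \eqref{2.2} and \eqref{2.4} give
$\Psi^*_Q(\ell^{-1/p'})\le\Psi_Q(a_Q/L(x))$. The sum of the right-hand sides over
$Q\ni x$ is at most $1$. Hence
\begin{equation}\label{2.7}
W_{\Psi^*}^{p'}\le2L .
\end{equation}

\emph{Step 3: a pointwise estimate.}
We claim that
\begin{equation}\label{2.8}
\sum_{F\in\cF}g_F(a_F,L_{\widehat F})(x)\le12L(x).
\end{equation}
Fix $x$. In this step all cubes belong to $\cQ$ and contain $x$, and all functions
are evaluated at $x$. For $\ell\in\Gamma_\eps$ let $\cR_\ell:=\{R:\,L_R=\ell\}$,
which is empty when $\ell>L(x)$. The definition of $L_R$ for the smallest
$R\in\cR_\ell$ shows that
\begin{equation}\label{2.9}
\sum_{R\in\cR_\ell}\Psi_R(a_R/\ell)\le1,\qquad\text{and so}\qquad
N_\Psi[a1_{\cR_\ell}]\le\ell .
\end{equation}

Let $F\in\cF$ and $\ell_F:=L_{\widehat F}$. Cubes $R\subset F$ have
$L_R\ge\ell_F$, and cubes $R\supsetneq F$ have $L_R\le\ell_F$. So the cubes
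$R\subset F$ form the disjoint union of
$$
\cA:=\cR_{\ell_F}\cap\cD(F)\quad\text{and}\quad
\cB:=\bigcup_{\ell>\ell_F}\cR_\ell .
$$
Put
$$
u_F:=\ell_F\sum_{R\in\cA}\Psi_R(a_F/\ell_F),\qquad
v_F:=a_F\sum_{\ell>\ell_F}N_\Psi[1_{\cR_\ell}].
$$
By Lemma \ref{lem2.1}\,(ii), $N_\Psi[a_F1_{\cB}]\le v_F$. If $v_F<\ell_F$, then
Lemma \ref{lem2.1}\,(i) gives
$$
\ell_F\sum_{R\subset F}\Psi_R(a_F/\ell_F)\le u_F+v_F .
$$
If $v_F\ge\ell_F$, then Lemma \ref{lem2.1}\,(ii), \eqref{2.9} and the inequality
$a_F\le a_R$ on $\cA$ give
$$
a_FW_{\Psi,F}\le N_\Psi[a_F1_{\cA}]+v_F\le\ell_F+v_F\le2v_F .
$$
In both cases $g_F(a_F,\ell_F)\le u_F+2v_F$.

For $R\subset F$ we have $\Psi_R(a_F/\ell)\le(a_F/a_R)\Psi_R(a_R/\ell)$. Thus, by
\eqref{2.4} and \eqref{2.9},
$$
\sum_Fu_F\le\sum_{\ell\le L(x)}\ell\sum_{R\in\cR_\ell}\sum_{F\supset R}
\Psi_R(a_F/\ell)\le2\sum_{\ell\le L(x)}\ell\le4L(x).
$$
Next, suppose that $\cR_\ell$ is not empty and let $P$ be its largest cube. Every
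$F$ with $\ell_F<\ell$ contains $P$, so
$$
N_\Psi[1_{\cR_\ell}]\sum_{F:\,\ell_F<\ell}a_F\le2a_PN_\Psi[1_{\cR_\ell}]
\le2N_\Psi[a1_{\cR_\ell}]\le2\ell .
$$
Summing over $\ell$ gives $\sum_Fv_F\le4L(x)$, and \eqref{2.8} follows.

\emph{Step 4: conclusion.}
The integral $I:=\int L\,d\om$ is finite. By \eqref{2.5} and \eqref{2.8},
$\|a\|^p_{p,\sg}\le12I$. Then \eqref{2.6} and \eqref{2.3} give
$$
I\le\eps\,\om(\Omega_m)+2A(12I)^{1/p}.
$$
By Young's inequality, $I\le C(\eps\,\om(\Omega_m)+A^{p'})$. We now use
\eqref{2.7} and let $\eps\to0$.
\end{proof}

Assume now that \eqref{1.1} holds, and fix $\phi\in S_n$. We prove by induction on
$j=0,\ldots,k(\phi)$ that, for all $a^{(i)}\in\cM$,
\begin{equation}\label{2.10}
\Big\|N_{\Psi^{\phi,j}}\Big[\prod_{i>j}a^{(i)}\Big]\Big\|_{L^{r^\phi_j}(d\om)}
\le Cc_1\prod_{i>j}\|a^{(i)}\|_{p_{\phi(i)},\sg_{\phi(i)}},
\end{equation}
where empty products equal $1$.

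For any sequence $a$ we have
\begin{equation}\label{2.11}
N_{\Psi^{\phi,0}}[a](x)=\Big(\sum_{Q\ni x}(\lm_Qa_Q)^s\Big)^{1/s}.
\end{equation}
So the case $j=0$ follows from \eqref{1.1} with
$f_{\phi(i)}:=\sup_Qa^{(i)}_Q1_Q$.

Let $1\le j\le k(\phi)$ and suppose that \eqref{2.10} holds for $j-1$. Write
$\Psi:=\Psi^{\phi,j-1}$, and let ${}^*$ denote the
$(\sg_{\phi(j)},p_{\phi(j)})$-transform. Fix $a^{(i)}$ for $i>j$ and put
$$
b:=\prod_{i>j}a^{(i)},\qquad\Theta_Q(t):=\Psi_Q(b_Qt).
$$
Then $\Theta$ is an $r^\phi_{j-1}$-gauge and $N_\Theta[a]=N_\Psi[ab]$. By the
induction hypothesis and Lemma \ref{lem2.2},
$\|W_{\Theta^*}\|_{L^{r^\phi_j}(d\om)}$ is bounded by the right-hand side of
\eqref{2.10}.

It remains to compare $W_{\Theta^*}$ with $N_{\Psi^*}[b]$. Let $b_Q>0$. Since $b$
is monotone, $\Theta_R(t)\ge\Psi_R(b_Qt)$ for $R\subset Q$, and
$W_{\Theta,Q}\ge b_QW_{\Psi,Q}$. Hence $E_{\Theta,Q}(t)\ge E_{\Psi,Q}(b_Qt)$. It
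follows that, if $t$ satisfies the inequality in \eqref{1.3} for $\Psi$ and
$b_Qz$, then $t/b_Q$ satisfies it for $\Theta$ and $z$. Therefore
$$
\Psi^*_Q(b_Qz)\le\Theta^*_Q(z),
$$
which is also trivially true when $b_Q=0$. This gives
$N_{\Psi^*}[b]\le W_{\Theta^*}$ and proves \eqref{2.10}.

Take $j=k(\phi)$ in \eqref{2.10}. If $k(\phi)=n$, this is (b) of Theorem
\ref{thm1.4}. If $k(\phi)<n$, the choice $a^{(i)}=1_{\cD(Q)}$ gives (b) of Theorem
\ref{thm1.3}.

\section{Proof of the sufficiency}\label{sec3}

We turn to the implication from (b) to (a). It rests on the following counterpart
of Lemma \ref{lem2.2}.

\begin{lemma}\label{lem3.1}
Let $\Psi$ be a $q$-gauge with $(\sg,p)$-transform $\Psi^*$. Let
$\cQ,\cF\subset\cD$ be finite, with $\om(Q)>0$ for $Q\in\cQ$, and let
$\pi:\cQ\to\cF$ satisfy $Q\subset\pi(Q)$. Given $\alpha_F,\beta_F\ge0$, put
$a_Q:=\alpha_{\pi(Q)}$ and $b_Q:=\beta_{\pi(Q)}$ on $\cQ$, and $a_Q=b_Q=0$
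elsewhere. Set
$$
X:=\Big(\sum_{F\in\cF}\alpha_F^p\sg(F)\Big)^{1/p},\qquad
Y:=\|N_{\Psi^*}[b]\|_{L^{q^*}(d\om)}.
$$
If $Y<\infty$, then $\|N_\Psi[ab]\|_{L^q(d\om)}\le CXY$, where $C$ depends only on
$p$ and $q$.
\end{lemma}

\begin{proof}
Again we may take $q=1$. Fix $\eps>0$ and let $\Omega$ be the union of the cubes
in $\cQ$. For $Q\in\cQ$, let $L_Q$ be the least $\ell\in\Gamma_\eps$ such that
$$
\sum_{P\supset Q}\Psi^*_P(b_P\ell^{-1/p'})\le1 .
$$
It exists because $N_{\Psi^*}[b]$ is finite at some point of $Q$. Put
$L(x):=\max\{L_Q:\,x\in Q\in\cQ\}$. As in \eqref{2.6} and \eqref{2.9},
\begin{equation}\label{3.1}
L\le\eps1_\Omega+2N_{\Psi^*}[b]^{p'},\qquad
\sum_{Q\ni x,\ L_Q=\ell}\Psi^*_Q(b_Q\ell^{-1/p'})\le1\quad(\ell\in\Gamma_\eps).
\end{equation}

Call $Q\in\cQ$ \emph{good} if
$\Psi_Q(a_Qb_Q/L_Q)\le\Psi^*_Q(b_QL_Q^{-1/p'})$, and \emph{bad} otherwise. A bad
cube has $a_Qb_Q>0$ and, by \eqref{2.2},
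$$
G_Q(a_Qb_Q,L_Q)\le a_Q^p\sg(Q).
$$
For each $F\in\cF$ take the maximal members of the family of bad cubes $Q$ with
$\pi(Q)=F$. They are disjoint subsets of $F$. Let $\cP$ collect them over all $F$,
and put $h:=\sum_{P\in\cP}g_P(a_Pb_P,L_P)$. Then
\begin{equation}\label{3.2}
\int h\,d\om\le\sum_{P\in\cP}a_P^p\sg(P)\le X^p .
\end{equation}

We claim that $N_\Psi[ab]\le2L+h$. Both sides vanish outside $\Omega$. Let
$x\in\Omega$ with $h(x)<\infty$, and let $y>2L(x)+h(x)$. The function
$y\,\Psi_Q(u/y)$ is nonincreasing in $y$, so \eqref{3.1} gives
$$
y\sum_{Q\ni x\text{ good}}\Psi_Q(a_Qb_Q/y)
\le\sum_{Q\ni x\text{ good}}L_Q\Psi^*_Q(b_QL_Q^{-1/p'})
\le\sum_{\ell\in\Gamma_\eps,\ \ell\le L(x)}\ell\le2L(x).
$$
Each bad $Q\ni x$ lies in some $P\in\cP$ with $\pi(P)=\pi(Q)$, and then
$a_Qb_Q=a_Pb_P$. For $P\in\cP$ containing $x$ we have
\begin{equation}\label{3.3}
y\sum_{x\in R\subset P}\Psi_R(a_Pb_P/y)\le g_P(a_Pb_P,L_P)(x).
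\end{equation}
Indeed, if the minimum defining $g_P$ is attained by its first entry, then
\eqref{3.3} holds because $y\ge L_P$. If it is attained by the second entry, then
$a_Pb_PW_{\Psi,P}(x)\le h(x)<y$, and \eqref{3.3} follows from Lemma
\ref{lem2.1}\,(i). Adding the contributions of the good and the bad cubes, we
obtain
$$
y\sum_{Q\ni x}\Psi_Q(a_Qb_Q/y)\le2L(x)+h(x)<y,
$$
which proves the claim.

Integrating the claim, using \eqref{3.1} and \eqref{3.2}, and letting $\eps\to0$,
we find that $\int N_\Psi[ab]\,d\om\le X^p+4Y^{p'}$. Apply this to
$\theta\alpha_F$ and $\beta_F/\theta$, and take the infimum over $\theta>0$.
\end{proof}

Assume (b) of the relevant theorem. We may suppose that $f_i\ge0$ and
$\|f_i\|_{L^{p_i}(d\sg_i)}=1$. Write
$\av{f_i}_Q:=\sg_i(Q)^{-1}\int_Qf_i\,d\sg_i$. By monotone convergence it suffices
to bound the part of $T_s\vec f$ that comes from a finite family $\cQ$ of cubes
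with $\lm_Q\om(Q)>0$, uniformly in $\cQ$.

For each $i$ we build principal cubes $\cF_i\subset\cQ$. The maximal cubes of
$\cQ$ belong to $\cF_i$. Whenever $F\in\cF_i$, so do the maximal cubes $Q\in\cQ$
with $Q\subset F$ and $\av{f_i}_Q>2\av{f_i}_F$. For $Q\in\cQ$, let $\pi_i(Q)$ be
the smallest member of $\cF_i$ containing $Q$. Then
$\av{f_i}_Q\le2\av{f_i}_{\pi_i(Q)}$. The averages over the principal cubes
containing a given point grow geometrically. Hence
$\sum_{F\in\cF_i}\av{f_i}_F^{p_i}1_F$ is at most a constant times the $p_i$-th
power of the dyadic $\sg_i$-maximal function of $f_i$, and so
\begin{equation}\label{3.4}
\sum_{F\in\cF_i}\av{f_i}_F^{p_i}\sg_i(F)\le C .
\end{equation}

The cubes $\pi_1(Q),\ldots,\pi_n(Q)$ are nested. We can therefore partition $\cQ$
into families $\cQ_\phi$, $\phi\in S_n$, such that
$$
\pi_{\phi(1)}(Q)\subset\cdots\subset\pi_{\phi(n)}(Q),\qquad Q\in\cQ_\phi .
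$$
For $Q\in\cQ_\phi$ and $i>j$ this implies
\begin{equation}\label{3.5}
\pi_{\phi(i)}(Q)=\pi_{\phi(i)}\big(\pi_{\phi(j)}(Q)\big).
\end{equation}
Fix $\phi$ and put $k:=k(\phi)$. For $0\le j\le k$ define
$$
b^{(j)}_Q:=1_{\cQ_\phi}(Q)\prod_{i>j}\av{f_{\phi(i)}}_{\pi_{\phi(i)}(Q)},\qquad
Y_j:=\|N_{\Psi^{\phi,j}}[b^{(j)}]\|_{L^{r^\phi_j}(d\om)}.
$$
By \eqref{2.11} and Lemma \ref{lem2.1}\,(ii), it is enough to prove that
$Y_0\le Cc_2$.

Let $1\le j\le k$. We apply Lemma \ref{lem3.1} to $\Psi^{\phi,j-1}$, with
$(\sg,p)=(\sg_{\phi(j)},p_{\phi(j)})$, the families $\cQ_\phi$ and
$\cF_{\phi(j)}$, the map $\pi_{\phi(j)}$, and
$$
\alpha_F:=\av{f_{\phi(j)}}_F,\qquad
\beta_F:=\prod_{i>j}\av{f_{\phi(i)}}_{\pi_{\phi(i)}(F)}.
$$
By \eqref{3.5} we have $b=b^{(j)}$ and $ab=b^{(j-1)}$, and $X\le C$ by
\eqref{3.4}. Thus $Y_{j-1}\le CY_j$ whenever $Y_j<\infty$. It only remains to show
that $Y_k\le Cc_2$.

\medskip\noindent\textbf{The case of Theorem \ref{thm1.3}.}
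Here $k<n$. Write $\sg:=\sg_{\phi(k+1)}$, $p:=p_{\phi(k+1)}$,
$f:=f_{\phi(k+1)}$ and $u:=r^\phi_k$. The definition of $k$ means that $u\ge p$.
Let $F\in\cF_{\phi(k+1)}$, and let $Q\in\cQ_\phi$ satisfy
$\pi_{\phi(k+1)}(Q)=F$. For $i>k+1$ the cube $\pi_{\phi(i)}(Q)$ contains $F$, so
H\"older's inequality gives
$$
b^{(k)}_Q\le\av{f}_F\prod_{i>k+1}\sg_{\phi(i)}(F)^{-1/p_{\phi(i)}}.
$$
By Lemma \ref{lem2.1}\,(ii), condition (b) and \eqref{3.4},
\begin{align*}
Y_k^u&\le\sum_{F\in\cF_{\phi(k+1)}}\Big(\av{f}_F
\prod_{i>k+1}\sg_{\phi(i)}(F)^{-1/p_{\phi(i)}}\Big)^u
\|W_{\Psi^{\phi,k},F}\|^u_{L^u(d\om)}\\
&\le c_2^u\sum_{F\in\cF_{\phi(k+1)}}\big(\av{f}_F^p\sg(F)\big)^{u/p}
\le Cc_2^u .
\end{align*}
This proves Theorem \ref{thm1.3}.

\medskip\noindent\textbf{The case of Theorem \ref{thm1.4}.}
Here $k=n$ and $b^{(n)}=1_{\cQ_\phi}$, so
$Y_n\le\|W_{\Psi^{\phi,n}}\|_{L^r(d\om)}\le c_2$. This proves Theorem
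\ref{thm1.4}.

\section{Proof of the corollaries and the counterexample}\label{sec4}

\begin{proof}[Proof of Corollary \ref{cor1.5}]
For $\Psi_Q(t)=\lm_Qt$ we have $W_{\Psi,Q}=\rho_Q$ and
$$
E_{\Psi,Q}(t)=\int_Q\min\{t\rho_Q,(t\rho_Q)^q\}\,d\om .
$$
If $\lm_Q\om(Q)=0$, then $\Psi^*_Q=0$. Let $\lm_Q\om(Q)>0$, so that $\sg(Q)>0$. If
$\rho_Q\notin L^q(d\om)$, then $E_{\Psi,Q}\equiv\infty$ and $\Psi^*_Q(z)=\infty$
for $z>0$. Otherwise $E_{\Psi,Q}(t)/t$ is positive, continuous and nonincreasing.
Since $p>1$, the function $t^{-p}E_{\Psi,Q}(t)$ then decreases strictly from
$\infty$ to $0$. So $\tau_Q(z)$ is well defined, and the inequality in \eqref{1.3}
reads $t<\tau_Q(z)$. In both cases $\Psi^*_Q(z)=\lm_Q\tau_Q(z)$. Hence
$W_{\Psi^*}=\cW$, and Theorem \ref{thm1.4} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.6}]
Consider a $q$-gauge $\Psi_Q(t)=(\mu_Qt^q)^\infty$, $t>0$, with
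$\mu_Q\in[0,\infty]$. Then $W_{\Psi,Q}^q=\sup_{R\subset Q}\mu_R1_R$; let $I_Q$ be
the $\om$-integral of this function. Only those $t$ with $\mu_Qt^q>1$ matter in
\eqref{1.3}, and for them $E_{\Psi,Q}(t)=t^qI_Q$. So $\Psi^*_Q(z)=\infty$ if some
$t$ satisfies both $\mu_Qt^q>1$ and $t^{p-q}\sg(Q)<z^pI_Q$, and $\Psi^*_Q(z)=0$
otherwise. Since $q/(p-q)=q^*/q-1$, this means that
$$
\Psi^*_Q(z)=(\mu^*_Qz^{q^*})^\infty,\qquad
\mu^*_Q:=\mu_Q\Big(\frac{I_Q}{\sg(Q)}\Big)^{q^*/q-1},
$$
with $\mu^*_Q:=0$ if $\mu_Q=0$. By induction,
$W_{\Psi^{\phi,n}}^r=\sup_Q\mu^{\phi,n}_Q1_Q$, and Theorem \ref{thm1.4} applies.
\end{proof}

\begin{remark}\label{rem4.1}
If $\Psi_Q(t)=\mu_Qt^q$, the two entries of the minimum in $E_{\Psi,Q}$ coincide.
We get $\Psi^*_Q(z)=\mu^*_Qz^{q^*}$, with $\mu^*_Q$ as above but now with
$I_Q=\sum_{R\subset Q}\mu_R\om(R)$. In the setting of \eqref{1.2} this yields
$$
\Psi^{\phi,j}_Q(t)=\frac{K^\phi_j(Q)}{|Q|}
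\Big(\prod_{i>j}\sg_{\phi(i)}(Q)\Big)t^{r^\phi_j}.
$$
Condition (b) of Theorem \ref{thm1.4} then reads $\sum_QK^\phi_n(Q)\le c_2^r$. By
\cite[Lemma 2.1]{Ta3} it is equivalent to the condition in Proposition
\ref{prp1.1}\,(ii).
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm1.7}]
We first construct a finite example in $[0,1)$. Fix an integer $M\ge1$, and put
$J:=2^{M+5}$ and $\eta_k:=2^{-k(M+2)}$. For $1\le k\le J$, let $\cI_k$ consist of
the intervals $2^{-k(M+1)}[m,m+1)\subset[0,1)$ with $m$ odd. Their total length is
$1/2$. For $F\in\cI_k$ with left endpoint $x_F$, let
$$
F^j:=[x_F,\,x_F+2^{-j}|F|),\qquad\lm_{F^j}:=2^j\eta_k,\qquad 1\le j\le M .
$$
These dyadic intervals are all distinct, and we set $\lm_Q:=0$ for every other
$Q$. Define
$$
\sg:=\sum_{k=1}^J\sum_{F\in\cI_k}\eta_k^p|F|\,\delta_{x_F},\qquad
X_k:=\sum_{F\in\cI_k}\sum_{j=1}^M2^j1_{F^j},
$$
and let $K(Q):=\lm_Q/\sg(Q)$ if $\lm_Q>0$ and $K(Q):=0$ otherwise.

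The function $X_k$ depends only on the binary digits in the places
$k(M+1),\ldots,k(M+1)+M$. So the $X_k$ are independent on $[0,1)$. Moreover,
$$
0\le X_k\le2^{M+1},\qquad\int X_k\,dx=\frac M2,\qquad\int X_k^2\,dx\le M2^M .
$$
By Chebyshev's inequality, the subset of $[0,1)$ where $\sum_kX_k<JM/4$ has
measure at most $2^{M+4}/(JM)\le1/2$.

The points $x_F$ are distinct, and an interval of $\cI_k$ contains no $x_{F'}$
with $F'\in\cI_{k'}$, $k'<k$. Put $f(x_F):=1/\eta_k$ for $F\in\cI_k$. Then
$\|f\|^p_{L^p(d\sg)}=J/2$, and the $\sg$-average of $f$ over $F^j$ is at least
$1/\eta_k$. Hence $T_1f\ge\sum_kX_k$, and the best constant in \eqref{1.1}
satisfies
\begin{equation}\label{4.1}
c_1\ge cMJ^{1/p'}.
\end{equation}

Now let $0<\gamma<1$ and $F\in\cI_k$. Since
$\sum_{k'>k}\eta_{k'}X_{k'}\le\eta_k$, we have
$\rho_{F^j}\le\eta_k(1+\sum_{i=j}^M2^i1_{F^i})$. Consequently
$$
\Lambda_{\gamma,F^j}^\gamma
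\le\eta_k^\gamma\Big(1+\sum_{i=j}^M2^{i\gamma}2^{j-i}\Big)
\le C_\gamma(2^j\eta_k)^\gamma .
$$
Together with $\sg(F^j)\ge\eta_k^p|F|$, this gives
$$
\Big(\frac{|F^j|}{\sg(F^j)}\Lambda_{\gamma,F^j}\Big)^{p'-1}
\le\frac{C_\gamma}{\eta_k},\qquad\text{and so}\qquad
V_\gamma\le C_\gamma\sum_kX_k .
$$
As $q<1$, we have $r/p'<1$, and Jensen's inequality yields
\begin{equation}\label{4.2}
\Big(\int V_\gamma^{r/p'}dx\Big)^{1/r}
\le\Big(\int V_\gamma\,dx\Big)^{1/p'}\le C_\gamma(JM)^{1/p'}.
\end{equation}

The left-hand sides of \eqref{4.1} and \eqref{4.2} are homogeneous of degree one
in $K$. After multiplying $K$ by $(JM)^{-1/p'}M^{-1/(2p)}$, the first is at least
$cM^{1/(2p)}$ and the second is at most $C_\gamma M^{-1/(2p)}$. For each $m\ge1$,
translate this normalized example with $M=2^m$ to $[m,m+1)$, and add the resulting
measures and coefficients. The sum $\sg$ is locally finite, \eqref{1.1} fails for
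every finite $c_1$, and
$$
\int V_\gamma^{r/p'}dx\le C_\gamma\sum_{m\ge1}2^{-mr/(2p)}<\infty
$$
for all $0<\gamma<1$.
\end{proof}

\end{document}
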